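\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{Claim*}{Claim}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\nip}{\mathrm{NIP}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Groups and fields from traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $\nip$ theory trace defines an infinite abelian group if and only if it has an unbounded hyperdefinable abelian group, and that every field trace definable in an $\nip$ theory embeds in a hyperdefinable ring. A stable theory trace defines an infinite field if and only if it interprets one.
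\end{abstract}

\maketitle

\section*{Introduction}

Fix a complete first order theory $T$ with monster model $\M$. Let $A$ be a small set and $\tau\colon A\to\M^m$ a map. A relation $P\subseteq A^k$ is \textbf{traced via} $\tau$ if there is a definable $Y\subseteq\M^{mk}$ with
\[
(a_1,\ldots,a_k)\in P\quad\Longleftrightarrow\quad(\tau(a_1),\ldots,\tau(a_k))\in Y\qquad\text{for all }a_1,\ldots,a_k\in A,
\]
and $T$ \textbf{traces} $P$ if $P$ is traced via some map. Following Walsberg \cite{W0,W2}, $T$ \textbf{trace defines} a structure if a single map traces all of its definable relations, and $T$ \textbf{locally trace defines} it if $T$ traces each of them.

\medskip
These notions were introduced in order to state Zil'ber-type dichotomies for $\nip$ theories. Interpretability is too strict for that purpose: some weakly o-minimal theories trace define the real field and interpret no infinite group \cite[Theorem~A]{W2}. Walsberg proposed to measure the presence of groups and fields by trace definability instead, and pointed out that the proposal is only reasonable if it leaves the known dichotomies unchanged. He verified this for groups in o-minimal structures and in $\aleph_0$-stable $\aleph_0$-categorical structures, and for fields in o-minimal expansions of ordered groups \cite[Section~6.2]{W0}. He later obtained a dichotomy for dp-minimal expansions of archimedean ordered groups \cite[Theorem~B]{W2}. Each proof rests on a structure theorem for the class concerned.

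\medskip
We show that in every $\nip$ theory, traces of abelian groups and of fields come from algebraic structure inside $\M$. That structure is \textbf{hyperdefinable}: it lives on a type-definable set modulo a type-definable equivalence relation. In a stable theory it can be taken interpretable.

The \textbf{table} of a group is the relation $xy=z$. A formula $\rho(x,y;z,r)$ \textbf{$\eps$-traces} a finite group $G$ if there are a map $\tau$ and a parameter $r$ such that the triples $(f,g,h)\in G^3$ satisfying $\rho(\tau(f),\tau(g);\tau(h),r)$ all lie in the table and number at least $\eps|G|^2$.

\begin{theorem}\label{thm:group}
Suppose that $T$ is $\nip$. Then the following are equivalent.
\begin{enumerate}
\item $T$ trace defines an infinite abelian group.
\item $T$ traces the table of an infinite abelian group.
\item For some $\eps>0$, one formula $\eps$-traces arbitrarily large finite groups.
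\item There is an unbounded hyperdefinable abelian group.
\item $T$ trace defines an infinite vector space over a prime field.
\end{enumerate}
If $T$ is stable then these hold if and only if $T$ interprets an infinite abelian group.
\end{theorem}

\begin{theorem}\label{thm:field}
Suppose that $T$ is $\nip$ and $K$ is an infinite field. Then the following are equivalent.
\begin{enumerate}
\item $T$ traces the relation $w=xy+z$ on $K$.
\item $K$ embeds in a hyperdefinable commutative ring.
\item A single map traces every quantifier-free definable relation on $K$.
\end{enumerate}
If $T$ is stable then these hold if and only if $K$ embeds in a field interpretable in $\M$.
\end{theorem}

Both theorems rest on the construction behind Theorem~\ref{thm:amenable}. A subgroup of a hyperdefinable group is \textbf{uniformly discrete} if its non-identity elements lie in a type-definable set that omits the identity.

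\begin{theorem}\label{thm:amenable}
Suppose that $T$ is $\nip$ and $G$ is an amenable group. Then $T$ traces the table of $G$ if and only if $G$ is isomorphic to a uniformly discrete subgroup of a hyperdefinable group.
\end{theorem}

Here are some consequences. The first two show that the classical dichotomies of stability theory do survive the change of definition.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item A stable theory trace defines an infinite field if and only if it locally trace defines one, if and only if it interprets one.
\item A superstable theory trace defines an infinite group if and only if it interprets one.
\item Hrushovski's strongly minimal set does not trace define an infinite group.
\item For $p$ prime or zero, the infinite fields trace definable in $\mathrm{ACF}_p$ are exactly the algebraically closed fields of characteristic $p$.
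\item An $\nip$ theory trace defines an algebraically closed field $K$ if and only if it locally trace defines $K$, if and only if $K$ embeds in a hyperdefinable commutative ring.
\end{enumerate}
\end{corollary}

The case $p=0$ of (4) is in \cite[Section~7.2]{W0}. Three examples show the limits of the theorems.
\begin{enumerate}[leftmargin=*]
\item The weakly o-minimal theories mentioned above show that, without stability, ``hyperdefinable'' cannot be replaced by ``interpretable''.
\item In Theorem~\ref{thm:amenable} this replacement fails even for stable theories. The group $\Q/\Z$ is trace definable in $(\Q;+)$, while all groups interpretable in $\mathrm{Th}(\Q;+)$ are virtually torsion free \cite[Sections~3 and 5.2]{W0}.
\item $\nip$ is needed. The theory of the generic ternary relation traces every table. It is supersimple with trivial forking, so it has no unbounded hyperdefinable group.
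\end{enumerate}

\medskip
We now describe the proof and its sources. The known ways of building a group, from Weil's group chunk theorem to the group configuration theorem \cite{Pillay,DKM}, start from an operation that is generically a function or is finite-valued. The closest result that we know is Chernikov's construction of a hyperdefinable group from a multiplication given generically with respect to an invariant definable measure \cite{Chernikov}. A traced table supplies no such operation. The set $Y$ is only controlled on the image of $\tau$, which is not definable, and elsewhere its fibres may be infinite and arbitrary.

So we first manufacture a function. We average the tracing formula over the factorizations $(a^{-1}u)(u^{-1}w)$ of $a^{-1}w$. By the VC theorem this average can be estimated from a bounded sample of $u$'s, hence from one tuple attached to $a$ and another attached to $w$. This step was suggested by the Host--Kra construction of characteristic factors \cite{HK}. Our group is then the group of symmetries of the resulting function, where a symmetry is a pair of joinings of generically stable measures. For the converse we prove that an unbounded hyperdefinable abelian group has an open subgroup of unbounded index. One step of that proof is a Ramsey argument, which should be compared with the recent proof that the gap Hamming relation has no completion of bounded VC-dimension \cite{BKT}. Our results are analogous to Simon's theorem that an unstable $\nip$ theory, that is, one which trace defines $(\Q;<)$, has an infinite $\bigvee$-definable linear order \cite{Simon-orders}.

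\medskip
\begin{center}\textbf{Outline.}\end{center}

\noindent\textbf{\ref{sec:conv}}\quad Terminology and quoted results.

\noindent\textbf{\ref{sec:join}}\quad Coding and gluing generically stable measures.

\noindent\textbf{\ref{sec:group}}\quad The construction of the group, and the proof of Theorem~\ref{thm:amenable}.

\noindent\textbf{\ref{sec:ring}}\quad Abelian subgroups and rings.

\noindent\textbf{\ref{sec:back}}\quad Open subgroups, and trace definitions obtained from hyperdefinable groups.

\noindent\textbf{\ref{sec:stable}}\quad The stable case.

\noindent\textbf{\ref{sec:proofs}}\quad Proofs of the remaining results, and open questions.

\section{Conventions and background}\label{sec:conv}

\subsection{Notation}
``Definable'' allows parameters, and ``type-definable'' allows a small set of parameters. Tuples may be infinite but are small. Abstract groups and fields are small. Rings are commutative with $1\ne0$, and ring embeddings preserve $1$. A group $G$ is amenable if for all finite $S\subseteq G$ and $\delta>0$ there is a finite nonempty $\Phi\subseteq G$ with $|h\Phi\mathbin\triangle\Phi|\le\delta|\Phi|$ for all $h\in S$. Solvable groups are amenable. We write $\Av(a_1,\ldots,a_N)$ for the average of the point masses at the $a_i$.

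A \textbf{definable predicate} on a type-definable set is a uniform limit of real linear combinations of characteristic functions of formulas. If $P$ is a definable predicate and $r\in\R$ then $P\le r$ and $P\ge r$ are type-definable conditions. By compactness, a small set of such conditions has a solution when each finite subset has solutions with arbitrarily small error.

\subsection{Hyperdefinable groups}
Let $H=X/E$ be hyperdefinable. Elements of $X$ are \textbf{representatives}, and we often use one letter for a representative and its class. A subset of $H^k$ is type-definable if its set of representatives is, and \textbf{relatively definable} if its complement is type-definable too. The operations of a hyperdefinable group or ring are required to have type-definable graphs. We call $H$ \textbf{unbounded} if it is not small.

Fact~\ref{fact:unbounded} follows from compactness and the Erd\H{o}s--Rado theorem.

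\begin{fact}\label{fact:unbounded}
A group hyperdefinable over a small model $M$ is unbounded if and only if there is an infinite $M$-indiscernible sequence of representatives of distinct elements. A hyperdefinable group with an infinite uniformly discrete subgroup is unbounded.
\end{fact}

The units of a hyperdefinable ring form a type-definable set that omits $0$. So a subfield is uniformly discrete in the additive group, and a hyperdefinable ring with an infinite subfield is unbounded.

Suppose that $H$ is an abelian group hyperdefinable over $M$. Write $v\equiv_Mv'$ if $v$ and $v'$ have representatives with the same type over $M$. Call a subset of $H$ \textbf{closed} if it is type-definable over $M$. This topology is pulled back from a compact Hausdorff topology on $H/{\equiv_M}$, and the class of $0$ is $\{0\}$. Sums of closed sets are closed. Let $U^{+k}$ be the $k$-fold sumset of $U$. By compactness, for every neighbourhood $V$ of $0$ and every $k$ there is a closed symmetric neighbourhood $U$ of $0$ with $U^{+k}\subseteq V$.

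\subsection{NIP}
Fact~\ref{fact:vc} is the Vapnik--Chervonenkis theorem, see \cite[Chapter~6]{Simon-book}. Part (2) is the step in its proof that combines the Sauer--Shelah lemma with Hoeffding's inequality.

\begin{fact}\label{fact:vc}
Let $\varphi(x;y)$ be an $\nip$ formula and $\delta>0$. The following hold for all sufficiently large $N$.
\begin{enumerate}[leftmargin=*]
\item If $\mu$ is a finitely supported probability measure and $a_1,\ldots,a_N$ are independent with law $\mu$, then $\E\sup_b|\mu(\varphi(x;b))-\Av(a_1,\ldots,a_N)(\varphi(x;b))|\le\delta$.
\item If $c_1,\ldots,c_N$ are any tuples and $\xi_1,\ldots,\xi_N\in[-1,1]$ are independent random variables of mean zero, then $\E\sup_b\big|\frac1N\sum_{p\,:\,\varphi(c_p;b)}\xi_p\big|\le\delta$.
\end{enumerate}
\end{fact}

Fact~\ref{fact:support} is due to Hrushovski, Peterzil, and Pillay \cite[Section~3]{HPP}.

\begin{fact}\label{fact:support}
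Suppose that $T$ is $\nip$. A global Keisler measure has only boundedly many definable sets up to null difference. Hence its support is a small set of global types.
\end{fact}

\subsection{Stability}
Part (1) of Fact~\ref{fact:stable} is elimination of hyperimaginaries \cite{PP}. Part (2) is due to Hrushovski \cite{Hr-uni}, see \cite[Chapter~5]{Poizat}. Part (3) is the Baldwin--Saxl chain condition \cite[Chapter~1]{Poizat}, whose proof applies unchanged to hyperdefinable groups.

\begin{fact}\label{fact:stable}
Suppose that $T$ is stable.
\begin{enumerate}[leftmargin=*]
\item On the realizations of a complete type over $M$, an $M$-type-definable equivalence relation is an intersection of $M$-definable equivalence relations.
\item A type-definable group or field, in a sort of $\M^{\mathrm{eq}}$, is a subgroup or subfield of an interpretable one.
\item A uniformly relatively definable family of subgroups contains no infinite chain, and any intersection of its members is a finite intersection.
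\end{enumerate}
\end{fact}

\section{Joinings}\label{sec:join}

In Sections~\ref{sec:join}--\ref{sec:ring} we assume that $T$ is $\nip$, that the language is countable, and that all tuples are countable. Countability costs nothing: each application starts from a single formula, so we may pass to a countable reduct, and what is hyperdefinable in a reduct is hyperdefinable.

A \textbf{measure} in $x$ is a finitely additive probability measure on the definable sets of $x$-tuples. It is \textbf{concentrated} on a type-definable set $Z$ if every definable superset of $Z$ has measure one. By compactness it suffices to check the formulas of a partial type defining $Z$. A measure concentrated on $Z$ and on $Z'$ is concentrated on $Z\cap Z'$, which is therefore nonempty.

We say that $\mu_i\to\mu$ \textbf{uniformly} if $\sup_b|\mu_i(\varphi(x;b))-\mu(\varphi(x;b))|\to0$ for every formula $\varphi(x;y)$. A measure is \textbf{generically stable} if it is a uniform limit of finitely supported measures. This agrees with the usual definition \cite{HPS}, but we will not need that. Generic stability is preserved by taking marginals and by permuting or repeating variables.

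If finitely supported $\mu_i,\nu_i$ converge uniformly to $\mu,\nu$, then $\mu_i\otimes\nu_i$ converges uniformly, as one sees by changing one factor at a time. The limit depends only on $\mu$ and $\nu$ and is denoted $\mu\otimes\nu$. It commutes with taking marginals. The same holds for any finite number of factors.

Lemma~\ref{lem:code} is a well-known consequence of the VC theorem.

\begin{lemma}\label{lem:code}
For each $x$ there is a type-definable set of countable tuples, called codes, which maps onto the generically stable measures in $x$. This can be done so that each of
\[
\mu(\varphi(x;b)),\qquad\sup_{b'}|\mu(\varphi(x;b'))-\nu(\psi(y;b'))|,\qquad(\mu\otimes\nu)(\theta(x,y))
\]
is a definable predicate of $b$ and the codes of $\mu,\nu$.
\end{lemma}

\begin{proof}
List the parameter-free formulas $\varphi_1(x;y_1),\varphi_2(x;y_2),\ldots$ and put
\[
d_n(\mu,\mu')=\max_{j\le n}\sup_b|\mu(\varphi_j(x;b))-\mu'(\varphi_j(x;b))|.
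\]
By Fact~\ref{fact:vc}(1) there is $k_n$ such that each finitely supported measure, and hence each generically stable measure, is within $2^{-n}$ in $d_n$ of an average of $k_n$ points. A code is a sequence $(\zeta_n)_{n\ge1}$, where $\zeta_n$ is a list of $k_n$ many $x$-tuples, such that $d_n(\Av\zeta_n,\Av\zeta_l)\le2^{-n}+2^{-l}$ for $l\ge n$. Each of these inequalities is first order. The averages converge to a measure $\mu$ with $d_n(\Av\zeta_n,\mu)\le2^{-n}$, and every generically stable measure arises in this way. The three quantities are uniform limits of the corresponding quantities for the averages, which are definable functions with finitely many values.
\end{proof}

We may therefore use generically stable measures as variables in partial types and quantify existentially over them. Equality of two marginals is a type-definable condition. So is the condition that $\mu$ be concentrated on $Z_b$, for a type-definable family $(Z_b)$.

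\begin{lemma}\label{lem:glue}
Let $\kappa(x,y)$ and $\kappa'(y,z)$ be generically stable measures with the same $y$-marginal. Then some generically stable measure in $(x,y,z)$ has marginals $\kappa$ and $\kappa'$.
\end{lemma}

\begin{proof}
Fix $\delta>0$ and finitely many formulas, and write $\approx_\delta$ for agreement within $\delta$ on all their instances. By compactness it suffices to find a finitely supported measure whose marginals are $\approx_{4\delta}\kappa$ and $\approx_{4\delta}\kappa'$.

Let $\beta$ be the common marginal, fix a finitely supported $\kappa_0\approx_\delta\kappa$, and let $N$ be large. Let $\theta(y_1,\ldots,y_N)$ be the formula saying that there are $x_1,\ldots,x_N$ with
\[
\Av((x_1,y_1),\ldots,(x_N,y_N))\approx_{3\delta}\kappa_0.
\]
Suppose that $\kappa_1\approx_\delta\kappa$ is finitely supported, with $y$-marginal $\beta_1$. By Fact~\ref{fact:vc}(1), the average of $N$ independent samples from $\kappa_1$ is $\approx_\delta\kappa_1$ with probability at least $2/3$. Hence $\beta_1^{\otimes N}(\theta)\ge2/3$. Here $N$ does not depend on $\kappa_1$, so letting $\kappa_1\to\kappa$ gives $\beta^{\otimes N}(\theta)\ge2/3$.

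Define $\theta'$ from $\kappa'$ in the same way, with the same $N$. Then $\theta\wedge\theta'$ has positive measure, so it has a realization $(y_i)$. Choose witnesses $(x_i)$ and $(z_i)$ and average the triples $(x_i,y_i,z_i)$.
\end{proof}

Let $\mu(x)$ be generically stable. A \textbf{joining} of $\mu$ is a generically stable measure $\kappa(x,x')$ both of whose marginals are $\mu$. The transpose $\kappa^*$ of a joining is a joining, and so is the diagonal measure, obtained by repeating the variable $x$.

A joining $\kappa$ is a \textbf{composite} of $\kappa_1,\ldots,\kappa_r$ if some generically stable measure in $(x_0,\ldots,x_r)$ has $(x_{i-1},x_i)$-marginal $\kappa_i$ for each $i$ and $(x_0,x_r)$-marginal $\kappa$. This is a type-definable relation. Composites exist by Lemma~\ref{lem:glue}, but they need not be unique.

\section{From a table to a group}\label{sec:group}

Fix a parameter-free formula $\rho(x,y;z,r)$ with $|x|=|y|=|z|=m$. We regard it as a formula in $(x,y)$ with parameter $b=(z,r)$. For $n\ge1$ choose $N_n$ so that Fact~\ref{fact:vc}(1) holds for $\rho$ with $\delta=2^{-n}$ and $N=N_n$. Let $s=(x_{n,i})$ and $t=(y_{n,i})$, where $n\ge1$ and $1\le i\le N_n$. Let $F_n(s,t)$ be the function of $b$ given by
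\[
F_n(s,t)(b)=\frac1{N_n}\,\big|\{i\le N_n:\rho(x_{n,i},y_{n,i};b)\}\big|,
\]
and let $\|\cdot\|$ be the supremum norm. Then $\|F_n(s,t)-F_l(s',t')\|$ is a definable function with finitely many values, all in $[0,1]$.

\subsection{The group of symmetries}
Call a pair of generically stable measures $\mu(s),\nu(t)$ \textbf{admissible} if
\[
\int\|F_n(s,t)-F_l(s,t)\|\,d(\mu\otimes\nu)\le2^{-n}+2^{-l}\qquad\text{for all }n,l.
\]
For generically stable $\kappa(s,s')$ and $\lambda(t,t')$ put
\[
c_n(\kappa,\lambda)=\int\|F_n(s,t)-F_n(s',t')\|\,d(\kappa\otimes\lambda).
\]
This is a definable predicate by Lemma~\ref{lem:code}.

Fix an admissible pair, and let $\kappa$ and $\lambda$ range over joinings of $\mu$ and $\nu$ respectively. The $(s,t)$- and $(s',t')$-marginals of $\kappa\otimes\lambda$ are both $\mu\otimes\nu$, so $|c_n-c_l|\le2(2^{-n}+2^{-l})$. Hence $c=\lim_nc_n$ is a definable predicate on pairs of joinings. Note that $c(\kappa^*,\lambda^*)=c(\kappa,\lambda)$, and that $c$ vanishes on the pair of diagonal measures.

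\begin{lemma}\label{lem:triangle}
\leavevmode
\begin{enumerate}[leftmargin=*]
\item If $\kappa$ is a composite of $\kappa_1,\ldots,\kappa_r$ and $\lambda$ is a composite of $\lambda_1,\ldots,\lambda_r$, then we have $c(\kappa,\lambda)\le\sum_ic(\kappa_i,\lambda_i)$.
\item $c(\kappa,\lambda')\le c(\kappa,\lambda)+c(\kappa',\lambda)+c(\kappa',\lambda')$ for all $\kappa,\kappa',\lambda,\lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), integrate the inequality
\[
\|F_n(s_0,t_0)-F_n(s_r,t_r)\|\le\sum_{i=1}^r\|F_n(s_{i-1},t_{i-1})-F_n(s_i,t_i)\|
\]
against the product of the two witnessing measures, and let $n\to\infty$.

For (2), glue $\kappa(s_0,s_1)$ to $\kappa'^*(s_1,s_2)$ and put $s_3=s_1$. This shows that $\kappa$ is a composite of $\kappa,\kappa'^*,\kappa'$. Glue $\lambda^*(t_1,t_2)$ to $\lambda'(t_2,t_3)$ and put $t_0=t_2$. This shows that $\lambda'$ is a composite of $\lambda,\lambda^*,\lambda'$. Now apply (1).
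\end{proof}

Let $X$ be the type-definable set of codes of pairs $(\kappa,\lambda)$ with $c(\kappa,\lambda)=0$. On $X$ define
\[
d\big((\kappa,\lambda),(\kappa',\lambda')\big)=c(\kappa,\lambda').
\]
By Lemma~\ref{lem:triangle}(2), $d$ is symmetric and satisfies the triangle inequality. So $d=0$ is a type-definable equivalence relation on $X$. Let $H_{\mu,\nu}$ be the quotient.

\begin{proposition}\label{prop:sym}
$H_{\mu,\nu}$ is a hyperdefinable group under the operation
\[
[\kappa_2,\lambda_2]\cdot[\kappa_1,\lambda_1]=[\kappa,\lambda],
\]
where $\kappa$ is any composite of $\kappa_1,\kappa_2$ and $\lambda$ is any composite of $\lambda_1,\lambda_2$.
\end{proposition}

\begin{proof}
We have $(\kappa,\lambda)\in X$ by Lemma~\ref{lem:triangle}(1). Suppose that $(\kappa',\lambda')$ is obtained in the same way from pairs $(\kappa_i',\lambda_i')$ equivalent to $(\kappa_i,\lambda_i)$. Then
\[
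c(\kappa,\lambda')\le c(\kappa_1,\lambda_1')+c(\kappa_2,\lambda_2')=0.
\]
So the operation is well defined, and its graph is type-definable. Given three pairs, glue the three $\kappa$'s along a path and do the same for the $\lambda$'s. The pair of end-to-end marginals represents both bracketings of the product, so the operation is associative. The pair of diagonal measures is an identity, as one sees by repeating a variable. Finally the diagonal is a composite of $\kappa,\kappa^*$ and of $\kappa^*,\kappa$, so $[\kappa^*,\lambda^*]$ is inverse to $[\kappa,\lambda]$.
\end{proof}

\subsection{The embedding}
We state Proposition~\ref{prop:embed} so that it covers both amenable groups and limits of finite groups.

\begin{proposition}\label{prop:embed}
Let $G$ be a group and $\eps>0$. Suppose that for all finite $S\subseteq G$ and $\delta>0$ there are a group $G'$, a finite nonempty $\Phi\subseteq G'$, a map $\tau\colon G'\to\M^m$, a parameter $r$, and an injection $S\to G'$ preserving the equations $fg=h$ that hold in $S$, such that, identifying $S$ with its image:
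\begin{enumerate}[label=(\alph*)]
\item $|h\Phi\mathbin\triangle\Phi|\le\delta|\Phi|$ for all $h\in S$,
\item $\rho(\tau(f),\tau(g);\tau(h),r)$ implies $fg=h$, for all $f,g,h\in G'$,
\item $\rho(\tau(a^{-1}u),\tau(u^{-1}w);\tau(a^{-1}w),r)$ holds for at least $\eps|\Phi|^3$ triples $(a,u,w)\in\Phi^3$.
\end{enumerate}
Then $G$ is isomorphic to a uniformly discrete subgroup of some $H_{\mu,\nu}$.
\end{proposition}

\begin{proof}
We look for generically stable measures $\mu,\nu$ and $\kappa_h,\lambda_h$, for $h\in G$, such that:
\begin{enumerate}[label=(\roman*)]
\item $\mu,\nu$ is admissible,
\item $\kappa_h$ is a joining of $\mu$ and $\kappa_{gh}$ is a composite of $\kappa_h,\kappa_g$, and likewise for the $\lambda_h$ and $\nu$,
\item $c_n(\kappa_h,\lambda_h)\le2^{1-n}$ for all $h$ and $n$,
\item $c_n(\kappa_g,\lambda_h)\ge\eps-2^{-n}$ for all $g\ne h$ and all $n$.
\end{enumerate}
Given these, $h\mapsto[\kappa_h,\lambda_h]$ is a homomorphism $G\to H_{\mu,\nu}$ that sends each $h\ne1$ into the type-definable set of elements at distance at least $\eps$ from the identity. This proves the proposition.

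Add variables for the measures that witness the composites in (ii). By compactness it suffices to satisfy the conditions involving only elements of a finite set $S$, with error $O(\delta)$. Take $G',\Phi,\tau,r$ as in the statement. For $a,w\in G'$ let $F(a,w)$ be the function
\[
F(a,w)(b)=\frac1{|\Phi|}\,\big|\{u\in\Phi:\rho(\tau(a^{-1}u),\tau(u^{-1}w);b)\}\big|.
\]
Replacing $(a,w)$ by $(ha,hw)$ amounts to replacing $\Phi$ by $h^{-1}\Phi$. So (a) gives
\begin{equation}\label{eq:inv}
\|F(ha,hw)-F(a,w)\|\le\delta\qquad\text{for all }h\in S\text{ and }a,w\in G'.
\end{equation}
Given elements $u_{n,i}\in\Phi$, put
\[
s(a)=\big(\tau(a^{-1}u_{n,i})\big)_{n,i}\qquad\text{and}\qquad t(w)=\big(\tau(u_{n,i}^{-1}w)\big)_{n,i}.
\]
If $a,w$ are fixed and $u_{n,1},\ldots,u_{n,N_n}$ are independent and uniform in $\Phi$, then the expectation of $\|F_n(s(a),t(w))-F(a,w)\|$ is at most $2^{-n}$, by the choice of $N_n$. From now on let $a,w$ be independent and uniform in $\Phi$. Exchanging the order of the averages, we can fix the $u_{n,i}$ so that
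\begin{equation}\label{eq:sample}
\E_{a,w}\|F_n(s(a),t(w))-F(a,w)\|\le2^{-n}\qquad\text{for all }n.
\end{equation}
Let $\mu,\nu,\kappa_h,\lambda_h$ be the laws of
\[
s(a),\qquad t(w),\qquad(s(a),s(ha)),\qquad(t(w),t(hw)).
\]
These measures are finitely supported. Condition (i) follows from \eqref{eq:sample}. The law of $ha$ is within $\delta$ of that of $a$ in total variation. So (ii) holds up to $\delta$, with the laws of $(s(a),s(ha),s(gha))$ and $(t(w),t(hw),t(ghw))$ as witnesses.

For the same reason, \eqref{eq:sample} holds with $(ha,hw)$ in place of $(a,w)$ up to an error of $2\delta$. Together with \eqref{eq:inv} this gives
\[
c_n(\kappa_h,\lambda_h)=\E_{a,w}\|F_n(s(a),t(w))-F_n(s(ha),t(hw))\|\le2^{1-n}+3\delta,
\]
which is (iii).

For (iv), let $g\ne h$ and evaluate at $b=(\tau(a^{-1}w),r)$. By (c) and \eqref{eq:sample}, the expectation of $F_n(s(a),t(w))(b)$ is at least $\eps-2^{-n}$. On the other hand $(a^{-1}g^{-1}u)(u^{-1}hw)\ne a^{-1}w$ for every $u$, so $F_n(s(ga),t(hw))(b)=0$ by (b). Hence $c_n(\kappa_g,\lambda_h)\ge\eps-2^{-n}$.
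\end{proof}

We can now prove Theorem~\ref{thm:amenable}.

\begin{proof}[Proof of Theorem~\ref{thm:amenable}]
If the table of $G$ is traced, apply Proposition~\ref{prop:embed} with $G'=G$ and $\eps=1$. The converse needs no assumption on the language or on $G$. Suppose that $G\le H$ and that $G\setminus\{1\}$ lies in a type-definable set $D$ with $1\notin D$. The conditions $xy=z$ and $z^{-1}xy\in D$ define disjoint type-definable sets of triples of representatives. Some formula separates them, and it involves only finitely many coordinates. Let $\tau(g)$ list these coordinates of a representative of $g$.
\end{proof}

\section{From a group to a ring}\label{sec:ring}

Let $H=X/E$ be a hyperdefinable group. We will find type-definable subgroups of $H$ as stabilizers of measures, a method that goes back to \cite{HPP}.

Let $\nu$ be a generically stable measure concentrated on $X$, and let $\sigma$ be a permutation of $H$ with type-definable graph. Say that $\sigma$ \textbf{preserves} $\nu$ if some joining of $\nu$ is concentrated on the graph of $\sigma$. We use three properties of this notion.
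\begin{itemize}[leftmargin=*]
\item The permutations preserving $\nu$ form a group. This follows by taking diagonals, transposes, and composites.
\item If $\sigma$ preserves $\nu$ and $\nu$ is concentrated on $Z$, then $\nu$ is concentrated on $\sigma(Z)$. Indeed the joining is concentrated on the set of pairs $(x,\sigma(x))$ with $x\in Z$.
\item In a type-definable family of permutations, preserving $\nu$ is a type-definable condition. This follows from Lemma~\ref{lem:code}.
\end{itemize}

Lemma~\ref{lem:envelope} is related to Shelah's theorem on definable envelopes of abelian subgroups in $\nip$ groups \cite{Shelah}.

\begin{lemma}\label{lem:envelope}
Let $B$ and $S$ be small abelian subgroups of $H$ such that $S$ normalizes $B$, and let $Z\supseteq B$ be a type-definable subset of $H$. Then there are type-definable subgroups $V\supseteq B$ and $Q\supseteq S$ such that $V$ is abelian, $V\subseteq ZZ^{-1}$, and $Q$ normalizes $V$.
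\end{lemma}

\begin{proof}
The solvable group $\Gamma=B\rtimes S$ acts on $H$ by $(b,s)\cdot x=bsxs^{-1}$, and the orbit of $1$ is $B$. Fix a representative of each element of $B$. Let $\gamma$ be uniform in a finite subset of $\Gamma$ that is almost invariant under $\gamma_0\in\Gamma$. The law of $(\gamma\cdot1,\gamma_0\gamma\cdot1)$ is concentrated on the graph of $\gamma_0$, and both of its marginals are close to the law of $\gamma\cdot1$, which is supported in $B$. By amenability and compactness there is a generically stable $\nu$ that is preserved by all of $\Gamma$ and is concentrated on the type-definable set $Z\cap C_H(B)$.

Let $V$ be the set of $v\in H$ such that $x\mapsto vx$ preserves $\nu$ and $\nu$ is concentrated on $C_H(v)$. Let $Q$ be the set of $s\in H$ such that $x\mapsto sxs^{-1}$ preserves $\nu$. These are type-definable subgroups, containing $B$ and $S$ respectively. Both conditions defining $V$ are invariant under conjugation by $Q$, so $Q$ normalizes $V$.

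Let $v,v'\in V$. The measure $\nu$ is concentrated on $Z'=Z\cap C_H(v')$, hence also on $v^{-1}Z'$. So there is $x$ with $x,vx\in Z'$. Then $v=(vx)x^{-1}$ lies in $ZZ^{-1}$ and commutes with $v'$.
\end{proof}

\begin{proposition}\label{prop:ring}
Let $K$ be a field. If the affine group $K\rtimes K^\times$ embeds in $H$, then $K$ embeds in a hyperdefinable ring.
\end{proposition}

\begin{proof}
Write $u\colon K\to H$ and $t\colon K^\times\to H$ for the embeddings of the translations and the dilations. Thus $t(a)u(b)t(a)^{-1}=u(ab)$. Put $e=u(1)$.

By Lemma~\ref{lem:envelope}, with $B=t(K^\times)$ and $S$ trivial, there is a type-definable abelian subgroup $Q_0\supseteq t(K^\times)$. Suppose that $Q_0,\ldots,Q_n\supseteq t(K^\times)$ have been chosen, and put
\[
Z_n=\{1\}\cup\{ses^{-1}:s\in Q_0\cap\cdots\cap Q_n\}.
\]
Then $u(K)\subseteq Z_n$. Apply Lemma~\ref{lem:envelope} to $u(K)$, $t(K^\times)$, and $Z_n$, and call the resulting subgroups $V_{n+1}$ and $Q_{n+1}$.

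Let $R=\bigcap_{n\ge1}V_n$ and $Q=\bigcap_{n\ge0}Q_n$. Both are type-definable abelian groups, $Q$ normalizes $R$, and $u(K)\subseteq R$. We write $R$ additively and regard it as a $\Z[Q]$-module. Since $R\subseteq Z_nZ_n^{-1}$ for every $n$, saturation shows that each element of $R$ has the form
\[
i\,(se)-j\,(s'e)\qquad\text{with }s,s'\in Q\text{ and }i,j\in\{0,1\}.
\]
So $R$ is a cyclic module over the commutative ring $\Z[Q]$, with generator $e$. It is therefore a quotient ring of $\Z[Q]$, with identity $e$. The product of the displayed element with $v\in R$ is $i\,(sv)-j\,(s'v)$, so multiplication has a type-definable graph. For $a\ne0$ we have $u(a)=t(a)e$, so the product of $u(a)$ and $u(b)$ in $R$ is $t(a)u(b)=u(ab)$. Hence $u$ is a ring embedding.
\end{proof}

\section{From hyperdefinable groups to trace definitions}\label{sec:back}

In this section $T$ is any $\nip$ theory and $H=X/E$ is an abelian group hyperdefinable over a small model $M$. The proof of Theorem~\ref{thm:amenable} traces any given equation on a uniformly discrete subgroup, but longer equations may need more coordinates. To trace all of them with one map we need to know that small errors do not accumulate.

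\subsection{Open subgroups}

\begin{proposition}\label{prop:open}
Let $(a_t)_{t<\omega}$ be an $M$-indiscernible sequence of representatives of distinct elements of $H$. Then there is a neighbourhood $U$ of $0$ such that $a_1-a_0$ is not in the subgroup generated by $U$.
\end{proposition}

\begin{proof}
Let $D$ be the closed set of $v\equiv_Ma_1-a_0$. As $0\notin D$, there is a closed neighbourhood $C$ of $0$ that is disjoint from $C+D$. By compactness there is a formula $\varphi(x,x')$ over $M$ that holds on $E$ and implies $x'-x\in C$ for $x,x'\in X$. Let $d\ge1$ bound the size of a set shattered by the family $\varphi(\cdot,x')$. The differences $x'-x$ of pairs in $X$ that fail $\varphi$ form a closed set omitting $0$. So we can choose a closed symmetric neighbourhood $U$ of $0$ such that $\varphi(x,x')$ holds whenever $x'-x\in U^{+2d}$.

\begin{Claim*}
If $(z_{j,t})_{t<\omega}$, for $1\le j\le l$, are mutually $M$-indiscernible sequences of representatives of elements of $U$, then $\sum_j(z_{j,1}-z_{j,0})\in C$.
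\end{Claim*}

For $\mathbf t\in\omega^l$ choose a representative $x_{\mathbf t}$ of $\sum_jz_{j,t_j}$. By the product Ramsey theorem \cite[Section~5.1]{GRS} there are three-element sets $J_1,\ldots,J_l\subseteq\omega$ with the following property. For $\mathbf t\le\mathbf t'$ in $\prod_jJ_j$, ordered coordinatewise, the truth value of $\varphi(x_{\mathbf t},x_{\mathbf t'})$ depends only on the set $\{j:t_j=t_j'\}$. Call this set good if the value is true, and bad otherwise. If $\emptyset$ is good then $\sum_j(z_{j,t_j'}-z_{j,t_j})\in C$ for some $t_j<t_j'$, and the claim follows by mutual indiscernibility.

Suppose instead that $\emptyset$ is bad. Let $A$ be a maximal bad set and $B$ its complement. Identify each $J_j$ with $\{0,1,2\}$. For $j\in B$ let $\mathbf t^j$ be $1$ at $j$ and $0$ elsewhere. For $S\subseteq B$ let $\mathbf t^S$ be $0$ on $A$, $1$ on $S$, and $2$ on $B\setminus S$. Then $\mathbf t^j\le\mathbf t^S$, and the two tuples agree exactly on $A\cup\{j\}$ if $j\in S$ and exactly on $A$ otherwise. So $\varphi(x_{\mathbf t^j},x_{\mathbf t^S})$ holds if and only if $j\in S$, and hence $|B|\le d$. But then any $\mathbf t\le\mathbf t'$ that agree on $A$ satisfy $x_{\mathbf t'}-x_{\mathbf t}\in U^{+2d}$. So $A$ is good, a contradiction. This proves the claim.

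\medskip
Suppose now that $a_1-a_0\in U^{+n}$ for some $n$. For each $t\ge1$ we can then write $a_t-a_0=\sum_{i=1}^nx_{i,t}$ with $x_{i,t}\in U$. For $t<t'$ we have $\sum_i(x_{i,t'}-x_{i,t})\in D$. By Ramsey's theorem and compactness there is an $M$-indiscernible sequence of tuples $(x_{1,t},\ldots,x_{n,t})$ from $U$ with the same property, indexed by $\omega\times\omega$ in the lexicographic order. For $p<\omega$ put
\[
y_{0,p}=0,\qquad y_{i,p}=x_{i,(p,1)}-x_{i,(p,0)}\quad(1\le i\le n),\qquad c_{k,p}=y_{0,p}+\cdots+y_{k,p}.
\]
Then $c_{0,p}=0$ and $c_{n,p}\in D$. The blocks indexed by $\{p\}\times\omega$ are mutually indiscernible. By the claim, every finite sum that uses at most one $y_{i,p}$ for each $p$ lies in $C$.

By Urysohn's lemma there is a continuous $f\colon H\to[0,1]$ with $f=0$ on $C$ and $f=1$ on $C+D$. Let $N$ be large and let $\gamma_1,\ldots,\gamma_N$ be independent and uniform in $\{0,\ldots,n\}$. Put
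\[
v=\sum_{p=1}^Ny_{\gamma_p,p},\qquad v_p=v-y_{\gamma_p,p},\qquad\alpha_k=\frac1N\sum_{p=1}^N\E f(v_p+c_{k,p}).
\]
Each $v_p$ lies in $C$, so $\alpha_0=0$ and $\alpha_n=1$.

Fix $1\le k\le n$. Let $\xi_p$ be $1$ if $\gamma_p=k$, $-1$ if $\gamma_p=0$, and $0$ otherwise. The element $v+c_{k-1,p}$ equals $v_p+c_{k,p}$ in the first case and $v_p+c_{k-1,p}$ in the second. Since $v_p$ is independent of $\gamma_p$, we get
\[
\frac{|\alpha_k-\alpha_{k-1}|}{n+1}=\Big|\E\,\frac1N\sum_p\xi_pf(v+c_{k-1,p})\Big|\le\E\sup_{w\in H}\Big|\frac1N\sum_p\xi_pf(w+c_{k-1,p})\Big|.
\]
On $X^2$ the function $f(x+x')$ is a continuous function of the type of $(x,x')$ over $M$. It is therefore a uniform limit of linear combinations of characteristic functions of formulas. By Fact~\ref{fact:vc}(2) the right-hand side tends to $0$ as $N\to\infty$. As $n$ is fixed, this contradicts $\alpha_n-\alpha_0=1$.
\end{proof}

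\subsection{Trace definitions}

\begin{lemma}\label{lem:trace}
Let $H$ be a hyperdefinable abelian group, respectively ring. Let $N$ be a subgroup, respectively ideal, which is a neighbourhood of $0$. Let $A$ be a small subgroup, respectively subring, whose non-zero elements lie in a type-definable set $D'$ disjoint from $N$. Then a single map traces every quantifier-free definable relation on $A$.
\end{lemma}

\begin{proof}
By compactness there is a projection $\pi$ onto finitely many coordinates such that $\pi(x)=\pi(x')$ implies $x-x'\in N$, for $x,x'\in X$. Let $\tau(a)$ be the projection of a representative of $a$. Let $P(x_1,\ldots,x_k)$ be a parameter-free term. Tuples with the same projection give values of $P$ that are congruent modulo $N$. So the projections of $\{P=0\}$ and $\{P\in D'\}$ are disjoint type-definable sets. A formula separating them traces $P=0$ via $\tau$. The traced relations are closed under boolean combinations and under substituting parameters.
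\end{proof}

\begin{proposition}\label{prop:qf}
If an infinite field $K$ embeds in a hyperdefinable ring $R$, then a single map traces every quantifier-free definable relation on $K$.
\end{proposition}

\begin{proof}
The ring $R$ is unbounded, so by Proposition~\ref{prop:open} some open $U\ni0$ generates a proper additive subgroup. The set $U'=\{x\in R:Rx\subseteq U\}$ contains $0$ and has closed complement. It is contained in $U$ and satisfies $RU'\subseteq U'$. So the additive subgroup $N$ that it generates is a proper ideal. Apply Lemma~\ref{lem:trace} with $D'=R^\times$.
\end{proof}

\begin{proposition}\label{prop:vec}
If $H$ is unbounded then $T$ trace defines an infinite vector space over a prime field.
\end{proposition}

\begin{proof}
If $H/pH$ is unbounded for some prime $p$, replace $H$ by $H/pH$. Otherwise $H/nH$ is bounded for every $n\ge1$, because $lH/lpH$ is a quotient of $H/pH$. So we may assume that either $pH=0$ for a prime $p$, or every $nH$ has bounded index.

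Let $(a_t)_{t\in\Q}$ be an $M$-indiscernible sequence of representatives of distinct elements. Let $U$ be as in Proposition~\ref{prop:open} and let $N$ be the subgroup that it generates. We may take $U$ open, so that $N$ is invariant under $\equiv_M$. Let $D$ be the set of $v\equiv_Ma_1-a_0$. Put $D_1=\{jv:v\in D,\ 0<j<p\}$ in the first case and $D_1=D\cup-D$ in the second. Then $D_1$ is closed and disjoint from $N$. So the same is true of
\[
D'=\{v\in H:v'-v\in D_1\text{ for some }v'\equiv_Mv\}.
\]
Vector spaces over prime fields eliminate quantifiers in the language of groups. By Lemma~\ref{lem:trace} it therefore suffices to find an infinite one inside $D'\cup\{0\}$.

Suppose that $pH=0$, and consider $v=\sum_tn_ta_t$, where $t$ ranges over a finite subset of $\omega$ and $0<n_t<p$. Replacing one $a_t$ by $a_{t+1/2}$ gives $v'\equiv_Mv$ with $v'-v\in D_1$. So the span of $\{a_t:t<\omega\}$ works.

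Suppose that every $nH$ has bounded index. By indiscernibility all the $a_t$ are congruent modulo $nH$. Choose $c_{n,t}$ with $nc_{n,t}=a_t-a_0$, so that $n(c_{n,t'}-c_{n,t})\in D$ for $t<t'$. Fix $k$. By Ramsey's theorem and compactness we may make the sequences $(c_{n,t})_t$, for $n\le k$, mutually $M$-indiscernible while keeping the last property. Let $c=\sum_{n\le k}c_{n,0}$. Replacing $c_{n,0}$ by $c_{n,1}$ gives $c'\equiv_Mc$ with $nc'-nc\in D$. Hence $\pm nc\in D'$ for $1\le n\le k$. Every finite subset of $\Q$ lies in a cyclic subgroup. So by compactness there is a homomorphism $\Q\to H$ that sends all non-zero elements into $D'$.
\end{proof}

\section{Stable theories}\label{sec:stable}

In this section $T$ is stable. Lemma~\ref{lem:stable} adapts Hrushovski's argument with germs of definable functions \cite{Hr-uni} to hyperdefinable groups. The passage to $H_0$ cannot be avoided, as the circle group is hyperdefinable in every theory.

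\begin{lemma}\label{lem:stable}
Let $H=X/E$ be a hyperdefinable abelian group. Then $H$ has a smallest type-definable subgroup $H_0$ of bounded index. Moreover $H_0$ has a small family of relatively definable subgroups $N_k$ with trivial intersection, such that each $H_0/N_k$ is a type-definable group in a sort of $\M^{\mathrm{eq}}$.
\end{lemma}

\begin{proof}
Let $S_X$ be the space of global types concentrated on $X$. Let $S_H$ be its quotient by the relation of having $E$-equivalent realizations. The abelian group $H$ acts by homeomorphisms on the compact Hausdorff space $S_H$, so there is an invariant Radon probability measure. It lifts to $S_X$, so its support is small by Fact~\ref{fact:support}. Hence there is $p\in S_X$ whose image $\bar p\in S_H$ has a small orbit. Let $H_0$ be the stabilizer of $\bar p$, which has bounded index. If $H_1$ is type-definable of bounded index then $\bar p$ lies in a single coset of $H_1$, so $H_0\subseteq H_1$.

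Let $M$ be a small model over which $H$ is hyperdefinable and $p$ is definable. By compactness, $h\in H_0$ if and only if
\[
\exists y'\,\big(\psi(h,y,y')\wedge\theta(y';b)\big)\in p(y)
\]
for every formula $\psi$ over $M$ implied by $y'=h+y$ and every $\theta(y';b)\in p$. For fixed $\psi$ and $\theta$, the assertion that this holds for all relevant $b$ is a first order condition on the representative $h$, since $p$ is definable. So $H_0$ is type-definable. We also see that if $h$ represents an element of $H_0$, $A\supseteq Mh$, and $y\models p|A$, then $h+y$ has a representative that realizes $p|A$.

By Fact~\ref{fact:stable}(1) there are $M$-definable functions $e_k$ into imaginary sorts such that realizations $y,y'$ of $p|M$ are $E$-equivalent if and only if $e_k(y)=e_k(y')$ for all $k$. For $h\in H_0$ and $y\models p|Mh$, let $e_k(h+y)$ be the value of $e_k$ at any representative of $h+y$ that realizes $p|M$. The function $(h,y)\mapsto e_k(h+y)$ has a type-definable graph, so it is the restriction of a definable function $g_k$. Put $h\sim_kh'$ if the formula $g_k(h,y)=g_k(h',y)$ is in $p(y)$. This is a definable equivalence relation.

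On $H_0$, the relation $h\sim_kh'$ says that $e_k(h+y)=e_k(h'+y)$ for generic $y$. It is thus $E$-invariant. It is also invariant under translation by $g\in H_0$, because $g+y$ is again generic. So it is congruence modulo a relatively definable subgroup $N_k$, and $H_0/N_k$ is a type-definable group in the sort of $\sim_k$. If $h$ lies in every $N_k$ then $h+y=y$ in $H$, so $h=0$.
\end{proof}

\begin{proposition}\label{prop:stable group}
If there is an unbounded hyperdefinable abelian group then $T$ interprets an infinite abelian group.
\end{proposition}

\begin{proof}
In the notation of Lemma~\ref{lem:stable}, $H_0$ is unbounded, so some $B=H_0/N_k$ is infinite. By Fact~\ref{fact:stable}(2), $B$ is a subgroup of an interpretable group. The centralizer of $B$ in that group is definable by Fact~\ref{fact:stable}(3). Its centre is a definable abelian group containing $B$.
\end{proof}

\begin{proposition}\label{prop:stable field}
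If an infinite field $K$ embeds in a hyperdefinable ring $R$, then $K$ embeds in an interpretable field.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:stable} to the additive group of $R$. For $r\in R$ the subgroup $\{x:rx\in H_0\}$ is type-definable of bounded index, so it contains $H_0$. Thus $H_0$ is an ideal. If it were proper then $R/H_0$ would be a bounded hyperdefinable ring with an infinite subfield, which is impossible. So $H_0=R$.

Choose $k$ with $1\notin N_k$. By Fact~\ref{fact:stable}(3) the proper ideal
\[
I=\bigcap_{r\in R}\{x\in R:rx\in N_k\}
\]
is a finite intersection, so it is relatively definable. By the same fact, the ideals $I_a=\{x:ax\in I\}$ with $a\notin I$ have a maximal member $P=I_a$. It is prime: if $xy\in P$ and $y\notin P$, then $ay\notin I$, so $I_{ay}=I_a$ by maximality, and so $x\in P$.

The fraction field of $R/P$ contains $K$. It is the quotient of the type-definable set $R\times(R\setminus P)$ by the relatively definable equivalence relation $xy'-x'y\in P$. By compactness this relation is the restriction of a definable equivalence relation. So the fraction field is type-definable in a sort of $\M^{\mathrm{eq}}$, and Fact~\ref{fact:stable}(2) applies.
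\end{proof}

\section{Dichotomies}\label{sec:proofs}

We now assemble the proofs. Recall that an interpretable structure is trace definable \cite[Section~2]{W0}.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Clearly (5) implies (1) and (1) implies (2). Proposition~\ref{prop:vec} shows that (4) implies (5).

Suppose (5). In positive characteristic, (3) is witnessed by the finite subspaces. In characteristic zero the vector space contains $\Z$. On $\{0,\ldots,n-1\}$ the relation ``$x+y=z$ or $x+y=z+n$'' is the table of $\Z/n\Z$. It is traced by a formula that does not depend on $n$, with $\tau(n)$ among the parameters. So (3) holds.

It remains to show that each of (2) and (3) implies (4). We first find an infinite uniformly discrete abelian subgroup $B$ of a hyperdefinable group, working in a countable reduct. Under (2), this is Proposition~\ref{prop:embed} with $G'=G=B$.

Under (3), let $\rho$ $\eps$-trace finite groups $G_i$ with $|G_i|\to\infty$. These have abelian subgroups $B_i$ with $|B_i|\to\infty$. Indeed, a maximal abelian normal subgroup of a finite $p$-group is its own centralizer, so a bound on the orders of abelian subgroups bounds the orders of all Sylow subgroups. Let $B$ be a countably infinite subgroup of a non-principal ultraproduct of the $B_i$. Each finite $S\subseteq B$ injects into some $G_i$ in a way that preserves products. Take $G'=\Phi=G_i$ in Proposition~\ref{prop:embed}. Conditions (a) and (b) are clear, and (c) holds because $(a^{-1}u,u^{-1}w)$ is uniformly distributed in $G_i^2$.

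In both cases Lemma~\ref{lem:envelope} gives a type-definable abelian subgroup containing $B$. It is unbounded by Fact~\ref{fact:unbounded}, so (4) holds. The last statement of the theorem follows from Proposition~\ref{prop:stable group}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Suppose (1), and pass to a countable reduct. The product in the affine group of $K$ is $(a,b)(a',b')=(aa'+0,\,ab'+b)$, so its table is traced via $(a,b)\mapsto(\tau(a),\tau(b))$. The affine group is solvable, so Propositions~\ref{prop:embed} and~\ref{prop:ring} give (2). Proposition~\ref{prop:qf} shows that (2) implies (3), and (3) clearly implies (1). The last statement follows from Proposition~\ref{prop:stable field}, as an interpretable field is a hyperdefinable ring.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) is immediate from Theorem~\ref{thm:field}, and so is (5), by quantifier elimination in algebraically closed fields. Superstability and $\aleph_0$-stability pass to trace definable structures in countable languages \cite[Section~4.3]{W0}. An infinite superstable group has an infinite abelian subgroup \cite{BL}, whose table is traced if that of the group is. So (2) follows from Theorem~\ref{thm:group}. Part (3) follows from (2), as Hrushovski's set interprets no infinite group \cite{Hr-sm}.

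For (4), let $K$ be an infinite field trace definable in $\mathrm{ACF}_p$. Then $K$ is $\aleph_0$-stable, hence algebraically closed by Macintyre's theorem \cite{Macintyre}. By Theorem~\ref{thm:field} it embeds in an interpretable field. An infinite field interpretable in an algebraically closed field is isomorphic to that field \cite[Chapter~4]{Poizat}, so $K$ has characteristic $p$. Conversely, $\mathrm{ACF}_p$ trace defines each of its models.
\end{proof}

\subsection{Questions}
We leave three questions open.
\begin{enumerate}[leftmargin=*]
\item If an $\nip$ theory trace defines an infinite field, does the Shelah completion of one of its models interpret an infinite field? The answer is yes for stable theories by Theorem~\ref{thm:field}, and for dp-minimal expansions of archimedean ordered groups by \cite[Theorem~B]{W2}.
\item Can ``abelian'' be removed from (1) of Theorem~\ref{thm:group}? By compactness, a counterexample would involve an infinite $\nip$ group whose abelian subgroups are finite and of bounded order. We know of no such group.
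\item Can (1) of Theorem~\ref{thm:field} be weakened to tracing the incidence relation between the points and lines of $K^2$? This would be a step towards the converse of Walsberg's theorem that near linear Zarankiewicz bounds exclude trace definable fields \cite[Section~6.1]{W0}.
\end{enumerate}

\end{document}
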